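\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\iprod}[2]{\langle #1, #2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Very weak solutions to double phase systems]{A short proof of the self-improving property of very weak solutions to double phase systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baasandorj, Byun and Kim that very weak solutions to double phase systems are weak solutions. The Caccioppoli inequality at the natural exponent is obtained directly, with no Whitney covering, extension theorem, Gehring lemma or iteration over radii.
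\end{abstract}

\keywords{Very weak solution, Double phase problems, Lipschitz truncation, Caccioppoli inequality}
\subjclass[2020]{35D30, 35J60, 35J70}
\maketitle

\section{Introduction}

This paper concerns the integrability of very weak solutions to the system
\begin{equation}\label{me}
-\dv\mA(x,\na u)=-\dv\left(|F|^{p-2}F+a(x)|F|^{q-2}F\right)\quad\text{in }\Om .
\end{equation}
Here $\Om\subset\RR^n$ is a bounded domain, $n\ge2$, $N\ge 1$, and $F:\Om\to\RR^{Nn}$ is given. The Carath\'eodory map $\mA:\Om\times\RR^{Nn}\to\RR^{Nn}$ obeys
\begin{equation}\label{str}
\iprod{\mA(x,\xi)}{\xi}\ge\nu\left(|\xi|^p+a(x)|\xi|^q\right),\qquad
|\mA(x,\xi)|\le L\left(|\xi|^{p-1}+a(x)|\xi|^{q-1}\right)
\end{equation}
for a.e.\ $x$ and all $\xi$, where $0<\nu\le L$. The standing hypotheses on the exponents and the coefficient are
\begin{equation}\label{exp}
1<p<q,\qquad \frac qp<1+\frac\alpha n,\qquad 0\le a\in C^{0,\alpha}(\Om),\qquad \alpha\in(0,1].
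\end{equation}
The energy density attached to \eqref{me} is
\[
H(x,z):=z^p+a(x)z^q\qquad(x\in\Om,\ z\ge0).
\]
It goes back to Zhikov \cite{Zh}. We refer to \cite{ELM,CM} for the role of the bound on $q/p$ in the regularity theory of solutions with finite energy. The system also makes sense when the energy is not known to be finite.

\begin{definition}
Let $|F|^{p-1}+a|F|^{q-1}\in L^1(\Om)$. A \emph{very weak solution} of \eqref{me} is a map $u\in W^{1,1}(\Om,\RR^N)$ such that $|\na u|^{p-1}+a|\na u|^{q-1}\in L^1(\Om)$ and
\begin{equation}\label{weak}
\int_\Om\iprod{\mA(x,\na u)-|F|^{p-2}F-a(x)|F|^{q-2}F}{\na\varphi}\,dx=0
\quad\text{for all }\varphi\in C_0^\infty(\Om,\RR^N).
\end{equation}
\end{definition}

For $a\equiv0$, Iwaniec and Sbordone \cite{IS} and Lewis \cite{L} proved that a very weak solution has locally finite energy once its gradient is integrable to a power close enough to $p$. Some such closeness is necessary even for the $p$-Laplace equation \cite{CT}. Lewis tests the system with the Lipschitz truncations of Acerbi and Fusco \cite{AF}, and integrates the outcome against a negative power of the truncation level. For recent higher integrability results based on Lipschitz truncation and the weak type maximal estimate, see Schiffer \cite{S} for power growth and Schiffer and Sharif \cite{SS} for Orlicz growth.

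The double phase case is due to Baasandorj, Byun and Kim \cite{BBK}. They build a truncation adapted to both phases from a Whitney covering, prove a reverse H\"older inequality below the natural exponent, and conclude by a Gehring type argument with exit times, a Vitali covering and an iteration over radii. Kaiho \cite{K} treats higher order systems and more general coefficients, again through a truncation, a reverse H\"older inequality and Gehring's lemma. Parabolic systems are studied in \cite{KS}. Our aim is a simpler proof of \cite[Theorem 1.2]{BBK}, which we obtain in the following form.

\begin{theorem}\label{main}
Assume \eqref{str}, \eqref{exp} and $H(\cdot,|F|)\in L^1(\Om)$. There is $\de_0\in(1-1/q,1)$, depending only on $n,p,q,\alpha,\nu,L$, with the following property. Let $\de\in(\de_0,1)$ and let $u$ be a very weak solution of \eqref{me} such that
\begin{equation}\label{hyp}
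\int_\Om[H(x,|\na u|)]^\de\,dx<\infty .
\end{equation}
Then there is $R_0>0$, depending only on $n,p,q,\alpha,[a]_{0,\alpha},\de$ and $\|\na u\|_{L^{p\de}(\Om)}$, such that
\begin{equation}\label{concl}
\fint_{B_r(x_0)}H(x,|\na u|)\,dx\le c\left(\fint_{B_{2r}(x_0)}[H(x,|\na u|)]^\de\,dx\right)^{1/\de}+c\fint_{B_{2r}(x_0)}H(x,|F|)\,dx
\end{equation}
for every ball $B_{2r}(x_0)\subset\Om$ with $2r\le R_0$. The constant $c$ depends only on $n,N,p,q,\nu,L$.
\end{theorem}

We keep Lewis's scheme of truncating and integrating over levels. Three observations shorten it.

First, the truncation can be given by a formula. If $E$ is a sublevel set of a maximal function, we put
\begin{equation}\label{formula}
v=u\ \text{ on }E,\qquad v(x)=\fint_{B_{\dist(x,E)}(x)}u\,dy\ \text{ for }x\notin E.
\end{equation}
Then $|\na v(x)|$ is at most twice the mean of $|\na u|$ over a ball touching $E$. This one bound serves both phases.

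Second, a cut-off function $\eta$ can be treated as one more modulating coefficient. In the density $\eta^qz^p+\eta^qa\,z^q$ we freeze $\eta^q$ and $\eta^qa$ together. By \eqref{exp} the error grows only like $z^{p\de}$, so it is controlled by a function $h$ already known to be integrable. The level set inequality then has the same function $\eta^qH(\cdot,|\na u|)+h$ on both sides, and there is nothing to iterate.

Third, we integrate only over levels larger than $k$, and let $k\to\infty$. This reaches the natural exponent at once. It also preserves the coefficient $1$ in front of $\int h$, so that $h$ cancels. Hence neither $h$ nor the lowest admissible level has to be estimated.

The separate devices have precedents. Averaging with a variable radius is classical, see \cite{Bu,SU,HPR}, and M\"uller \cite{M} used it to truncate gradients. Freezing the coefficient in a mean value is the computation that excludes the Lavrentiev phenomenon in \cite{ELM}. It also appears as the Jensen type ``key estimate'' of generalized Orlicz spaces \cite{HH}, and in \cite{BBK,K}. Lemma \ref{lem:level} below is a variant of the integration over levels in \cite{Ge,L}. The contribution here is the way they are combined, in particular the treatment of the cut-off and the cancellation of $h$.

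\begin{remark}
Theorem \ref{main} is slightly stronger than \cite[Theorem 1.2]{BBK}. There is no additive constant in \eqref{concl}, and neither $\de_0$ nor $c$ depends on $[a]_{0,\alpha}$.
\end{remark}

Section \ref{sec2} recalls two textbook inequalities and proves a lemma on level sets. Section \ref{sec3} establishes the Caccioppoli inequality, from which Theorem \ref{main} is deduced in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

Balls are open, matrices carry the Euclidean norm, and $(f)_Q=\fint_Qf\,dx$ is the mean of $f$ over $Q$. We write $[a]_{0,\alpha}$ for the H\"older seminorm of $a$ on $\Om$. Unless other dependencies are indicated, $c$ denotes a positive constant depending only on $n,p,q,\nu,L$.

For $0\le g\in L^1(\RR^n)$, let $Mg(x)$ be the supremum of $(g)_Q$ over all balls $Q$ containing $x$. We use the Hardy--Littlewood weak type inequality \cite[Theorem 2.1.6]{G}.

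\begin{lemma}\label{lem:weak}
For $0\le g\in L^1(\RR^n)$ and $\la>0$, the set $\{Mg>\la\}$ is open and has measure at most $3^n\la^{-1}\|g\|_{L^1(\RR^n)}$.
\end{lemma}

Since $Mg\le\la+M(g\chi_{\{g>\la\}})$, it follows that
\begin{equation}\label{tail}
\int_{\{Mg>2\la\}}(g+\la)\,dx\le\int_{\{g>\la\}}g\,dx+2\la\,|\{Mg>2\la\}|\le3^{n+1}\int_{\{g>\la\}}g\,dx .
\end{equation}

The second standard fact is the Sobolev--Poincar\'e inequality, needed only in a subcritical range \cite[Lemmas 7.12 and 7.16]{GT}.

\begin{lemma}\label{lem:SP}
Let $1\le\kappa\le\ell\le\kappa(1+1/n)$, let $B$ be a ball of radius $2r$, and let $f\in W^{1,1}(B,\RR^N)$ with $|\na f|\in L^\kappa(B)$. Then
\[
\left(\fint_B\left|\frac{f-(f)_B}{r}\right|^\ell dx\right)^{1/\ell}\le c(n,N,\ell)\left(\fint_B|\na f|^\kappa\,dx\right)^{1/\kappa}.
\]
\end{lemma}

The constant is independent of $\kappa$, because H\"older's inequality reduces the claim to the smallest admissible $\kappa$. The gain of integrability will come from the next lemma.

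\begin{lemma}\label{lem:level}
Let $s>1$, $c_*>0$, $A\ge0$ and $\ep:=(s-1)/(c_*+1)$. Suppose that $0\le g\in L^{s-\ep}(\RR^n)$ satisfies
\[
\int_{\{g\le\la\}}g^s\,dx\le A+c_*\la^{s-1}\int_{\{g>\la\}}g\,dx
\]
for all sufficiently large $\la$. Then $\int_{\RR^n}g^s\,dx\le A$.
\end{lemma}

\begin{proof}
Multiply by $\ep\la^{-1-\ep}$ and integrate over $\la\in(k,\infty)$, with $k$ large. By Fubini's theorem,
\[
k^{-\ep}\int_{\{g\le k\}}g^s\,dx+\int_{\{g>k\}}g^{s-\ep}\,dx\le k^{-\ep}A+\frac{c_*\ep}{s-1-\ep}\int_{\{g>k\}}g^{s-\ep}\,dx .
\]
The integrals over $\{g>k\}$ are finite, and they cancel because $s-1-\ep=c_*\ep$. Thus $\int_{\{g\le k\}}g^s\,dx\le A$, and we let $k\to\infty$.
\end{proof}

\section{Caccioppoli inequality}\label{sec3}

\subsection{Basic settings and notations}\label{subsec}
The following conventions hold for the whole section.

\begin{enumerate}
\item[1.] Put
\[
s:=\min\left\{\sqrt p,\frac q{q-1}\right\},\qquad \de_1:=\max\left\{\frac1s,\frac{nq}{(n+\alpha)p}\right\}.
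\]
By \eqref{exp} we have $\de_1<1$. Fix $\de\in(\de_1,1)$. Since $p\de>p/s\ge s$,
\begin{equation}\label{exps}
1<s<p\de<p<q<p\de\left(1+\frac\alpha n\right).
\end{equation}

\item[2.] Let $H(\cdot,|F|)\in L^1(\Om)$ and let $u$ be a very weak solution satisfying \eqref{hyp}. Fix a ball $B:=B_{2r}(x_0)\subset\Om$ of any radius. Subtracting a constant from $u$, we assume $(u)_B=0$. By \eqref{exps} and Lemma \ref{lem:SP}, $|u|\in L^q(B)$.

\item[3.] Let $D:=B_{3r/2}(x_0)$ and $\eta(x):=\min\{1,(3-2|x-x_0|/r)_+\}$. Thus $\eta=1$ on $B_r(x_0)$, $\{\eta>0\}=D$ and $|\na\eta|\le2/r$.

\item[4.] With a number $K\ge1$ to be chosen in Lemma \ref{lem:jensen}, define on $B$
\begin{equation}\label{defg}
h:=H(\cdot,|F|)+K\left(1+|\na u|^{p\de}+|u|^q\right),\qquad g:=\left[\eta^qH(\cdot,|\na u|)+h\right]^{1/s},
\end{equation}
and let $g:=0$ outside $B$. Then $h\in L^1(B)$, and so $g\in L^{s\de}(B)\subset L^1(B)$ by \eqref{hyp}. Also $|\na u|\le g$ on $B$, because $s<p\de$.

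\item[5.] For $\la>0$, let $E_\la$ be the closed set $\{x\in\RR^n:Mg(x)\le2\la\}$.
\end{enumerate}

\subsection{Lipschitz truncation and energy estimates}
We start with a Jensen type inequality for the localized energy.

\begin{lemma}\label{lem:jensen}
The number $K$ can be chosen so that, for every ball $Q\subset B$ and every $x\in Q$,
\begin{equation}\label{jensen}
\eta(x)^qH\big(x,(|\na u|)_Q\big)+H\left(x,\frac{(|u|)_Q}{r}\right)\le5\,(g)_Q^s .
\end{equation}
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $u,a,r,\de,n,p,q,\alpha$, but not on $Q$, $x$ or $K$. Let $\rho$ be the radius of $Q$, and write $m:=(|\na u|)_Q$ and $\mu:=(|u|)_Q$. Since $\eta^q$ and $\eta^qa$ belong to $C^{0,\alpha}(B)$,
\[
\eta(x)^qH(x,m)\le\Big(\inf_Q\eta^q\Big)m^p+\Big(\inf_Q\eta^qa\Big)m^q+C\rho^\alpha(1+m)^q .
\]
Jensen's inequality gives $\rho^n(1+m)^{p\de}\le C\int_B(1+|\na u|)^{p\de}\,dy\le C$. By the last inequality in \eqref{exps},
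\[
\rho^\alpha(1+m)^q\le\left[\rho^n(1+m)^{p\de}\right]^{\alpha/n}(1+m)^{p\de}\le C(1+m^{p\de}).
\]
Moreover $H(x,\mu/r)\le C(1+\mu^q)$, as $a$ is bounded. We can therefore fix $K\ge1$, independent of $Q$ and $x$, so that the left side of \eqref{jensen} is at most
\[
\Big(\inf_Q\eta^q\Big)m^p+\Big(\inf_Q\eta^qa\Big)m^q+K+Km^{p\de}+K\mu^q .
\]
By \eqref{defg}, each of these five terms has the form $b\,(w)_Q^\ell$, where $b\ge0$ is a constant, $\ell\ge s$, $w\in\{|\na u|,1,|u|\}$, and $bw^\ell\le g^s$ on $Q$. Using Jensen's inequality again, we get $b\,(w)_Q^\ell\le(g^{s/\ell})_Q^\ell\le(g)_Q^s$.
\end{proof}

From now on $K$ is fixed. It depends on $u$ and $B$, but none of the constants $c$ below depends on it. We turn to the truncation \eqref{formula}.

\begin{lemma}\label{lem:trunc}
For every sufficiently large $\la$ there is a Lipschitz map $v:D\to\RR^N$ such that $v=u$ and $\na v=\na u$ a.e.\ in $D\cap E_\la$, and
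\begin{equation}\label{trunc}
\eta^qH(x,|\na v|)+H\left(x,\frac{|v|}{r}\right)\le c\la^s\quad\text{a.e.\ in }D\setminus E_\la .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:weak}, $|\RR^n\setminus E_\la|<|B_{r/4}|$ for large $\la$. The $1$-Lipschitz function $d:=\dist(\cdot,E_\la)$ then satisfies $d<r/4$ everywhere.

The map $U(x,\rho):=(u)_{B_\rho(x)}=\fint_{B_1(0)}u(x+\rho y)\,dy$ is of class $C^1$ on $D\times(0,r/2)$, with
\[
\na_xU=\fint_{B_1(0)}\na u(x+\rho y)\,dy,\qquad \partial_\rho U=\fint_{B_1(0)}\na u(x+\rho y)\,y\,dy .
\]
Indeed, this is clear for smooth $u$, and all three integrals converge locally uniformly when $u$ is approximated in $W^{1,1}(B)$.

For $0<\tau<r/4$ and $x\in D$, put $v_\tau(x):=U(x,d(x)+\tau)$ and $Q:=B_{d(x)+\tau}(x)\subset B$. The map $v_\tau$ is locally Lipschitz, and $Q$ contains a point of $E_\la$. By the definition of $E_\la$ and the chain rule,
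\begin{equation}\label{three}
(g)_Q\le2\la,\qquad|v_\tau(x)|\le(|u|)_Q,\qquad|\na v_\tau(x)|\le2(|\na u|)_Q
\end{equation}
for a.e.\ $x\in D$. As $|\na u|\le g$, every $v_\tau$ is $4\la$-Lipschitz on the ball $D$.

Let $\tau\to0$. Then $v_\tau(x)\to u(x)$ for a.e.\ $x\in D\cap E_\la$ by Lebesgue's differentiation theorem, and $v_\tau(x)\to U(x,d(x))$ on the open set $D\setminus E_\la$. The uniform Lipschitz bound shows that $v_\tau$ converges on all of $D$ to a Lipschitz map $v=v_0$. Since $v=u$ a.e.\ in $D\cap E_\la$, the gradients of these Sobolev maps also agree a.e.\ there.

On $D\setminus E_\la$ we have $d>0$, so \eqref{three} remains true there with $\tau=0$: the first bound by continuity in the radius, and the other two because $v(x)=U(x,d(x))$. Now \eqref{trunc} follows from Lemma \ref{lem:jensen}.
\end{proof}

Testing the system with $\eta^qv$ bounds the energy on $E_\la$. We abbreviate
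\[
I:=\int_B\left[H\left(x,\frac{|u|}{r}\right)+H(x,|F|)\right]dx<\infty .
\]

\begin{lemma}\label{lem:test}
For every sufficiently large $\la$,
\[
\int_{B\cap E_\la}\eta^qH(x,|\na u|)\,dx\le cI+c\la^{s-1}\int_{B\setminus E_\la}(g+\la)\,dx .
\]
\end{lemma}

\begin{proof}
Let $\sigma:=\mA(\cdot,\na u)-|F|^{p-2}F-a|F|^{q-2}F$ and $z:=\max\{|\na u|,|F|\}$. By \eqref{str} and \eqref{defg},
\begin{equation}\label{sigma}
|\sigma|\le(L+1)(z^{p-1}+az^{q-1}),\qquad \eta^qH(x,z)\le\eta^qH(x,|\na u|)+H(x,|F|)\le g^s
\end{equation}
a.e.\ in $B$. With $v$ from Lemma \ref{lem:trunc}, the map $\varphi:=\eta^qv$, extended by zero outside $D$, is Lipschitz and has compact support in $\Om$. Since $\sigma$ is integrable, mollification and dominated convergence in \eqref{weak} give
\begin{equation}\label{tested}
\int_{D\cap E_\la}\iprod{\sigma}{\na\varphi}\,dx=-\int_{D\setminus E_\la}\iprod{\sigma}{\na\varphi}\,dx .
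\end{equation}

Almost everywhere in $D\cap E_\la$ we have $\na\varphi=\eta^q\na u+q\eta^{q-1}u\otimes\na\eta$, and hence
\[
\iprod{\sigma}{\na\varphi}\ge\nu\eta^qH(x,|\na u|)-\eta^q\left(|F|^{p-1}+a|F|^{q-1}\right)|\na u|-c\,\eta^{q}\left(z^{p-1}+az^{q-1}\right)\frac{|u|}{\eta r}.
\]
For $\ell\in\{p,q\}$ and $\theta>0$, Young's inequality and $\eta^{q-\ell}\le1$ yield
\[
|F|^{\ell-1}|\na u|\le\theta|\na u|^\ell+c(\ell,\theta)|F|^\ell,\qquad
\eta^qz^{\ell-1}\frac{|u|}{\eta r}\le\theta\eta^qz^\ell+c(\ell,\theta)\left(\frac{|u|}{r}\right)^\ell .
\]
Choosing $\theta=\theta(q,\nu,L)$ small and using \eqref{sigma}, we obtain
\begin{equation}\label{good}
\iprod{\sigma}{\na\varphi}\ge\frac\nu2\eta^qH(x,|\na u|)-cH\left(x,\frac{|u|}{r}\right)-cH(x,|F|)\quad\text{a.e.\ in }D\cap E_\la .
\end{equation}

In $D\setminus E_\la$, put $\zeta:=\eta^{-q}|\na\varphi|\le|\na v|+2q|v|/(\eta r)$. Then $\eta^qH(x,\zeta)\le c\la^s$ by \eqref{trunc} and $\eta^{q-p}\le1$. Let $(\ell,b)$ be either $(p,\eta^q)$ or $(q,\eta^qa)$. Using \eqref{sigma} and $s(1-1/\ell)\le s(1-1/q)\le1$, we find
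\[
bz^{\ell-1}\zeta=(bz^\ell)^{1-1/\ell}(b\zeta^\ell)^{1/\ell}\le c\la^s\left(\frac g\la\right)^{s(1-1/\ell)}\le c\la^{s-1}(g+\la).
\]
Adding the two cases gives
\begin{equation}\label{bad}
|\sigma||\na\varphi|\le c\la^{s-1}(g+\la)\quad\text{a.e.\ in }D\setminus E_\la .
\end{equation}
Insert \eqref{good} and \eqref{bad} into \eqref{tested}, and recall that $\eta=0$ outside $D$.
\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
There is $\de_0\in[\de_1,1)$, larger than $1-1/q$ and depending only on $n,p,q,\alpha,\nu,L$, such that if $\de>\de_0$, then
\[
\int_B\eta^qH(x,|\na u|)\,dx\le cI .
\]
\end{lemma}

\begin{proof}
By \eqref{defg}, Lemma \ref{lem:test} and \eqref{tail}, for all large $\la$,
\begin{align*}
\int_{\{g\le\la\}}g^s\,dx&\le\int_{B\cap E_\la}\eta^qH(x,|\na u|)\,dx+\int_Bh\,dx+\la^s|B\setminus E_\la|\\
&\le cI+\int_Bh\,dx+c_*\la^{s-1}\int_{\{g>\la\}}g\,dx ,
\end{align*}
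where $c_*>0$ depends only on $n,p,q,\nu,L$. Define
\[
\ep:=\frac{s-1}{c_*+1},\qquad\de_0:=\max\left\{\de_1,1-\frac\ep s\right\}.
\]
Since $0<\ep<s-1$, we have $1>\de_0>1/s\ge1-1/q$. If $\de>\de_0$, then $s\de>s-\ep$, so $g\in L^{s-\ep}(\RR^n)$. Lemma \ref{lem:level} now gives
\[
\int_B\eta^qH(x,|\na u|)\,dx+\int_Bh\,dx=\int_Bg^s\,dx\le cI+\int_Bh\,dx .
\]
It remains to subtract the finite number $\int_Bh\,dx$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

What is left is the usual Sobolev--Poincar\'e estimate for $H$, as in \cite{CM,BBK}; we include the argument. In this section $c$ may also depend on $N$.

\medskip
\textbf{Step 1: Choice of the radius.} Take $\de_0$ from Lemma \ref{lem:cacc}, and let $\de$ and $u$ be as in the theorem. By \eqref{exps}, $q-p<q-p\de<p\de\alpha/n$. We may therefore set
\[
\beta:=\alpha-\frac{n(q-p)}{p\de}>0,\qquad R_0:=\left(1+[a]_{0,\alpha}\|\na u\|_{L^{p\de}(\Om)}^{q-p}\right)^{-1/\beta}.
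\]

\textbf{Step 2: The lower order term.} Let $B=B_{2r}(x_0)\subset\Om$ with $2r\le R_0$, and write
\[
w:=\frac{|u-(u)_B|}{r},\qquad a_0:=\inf_Ba,\qquad\Lambda:=\left(\fint_B[H(x,|\na u|)]^\de\,dx\right)^{1/\de}.
\]
On $B$ we have $H(x,w)\le w^p+a_0w^q+4[a]_{0,\alpha}r^\alpha w^q$. By \eqref{exps} and $\alpha\le1$, Lemma \ref{lem:SP} applies with $(\kappa,\ell)$ equal to $(p\de,p)$, $(q\de,q)$ or $(p\de,q)$. The first two choices give
\[
\fint_B(w^p+a_0w^q)\,dx\le c\left(\fint_B|\na u|^{p\de}\,dx\right)^{1/\de}+c\left(\fint_B\left(a_0|\na u|^q\right)^\de dx\right)^{1/\de}\le c\Lambda .
\]
The third choice and the definition of $R_0$ give
\begin{align*}
[a]_{0,\alpha}r^\alpha\fint_Bw^q\,dx&\le c[a]_{0,\alpha}r^\alpha\left(\fint_B|\na u|^{p\de}\,dx\right)^{\frac{q-p}{p\de}+\frac1\de}\\
&\le c[a]_{0,\alpha}r^\beta\|\na u\|_{L^{p\de}(\Om)}^{q-p}\,\Lambda\le c\Lambda .
\end{align*}
Hence $\fint_BH(x,w)\,dx\le c\Lambda$. Since $\eta=1$ on $B_r(x_0)$, Lemma \ref{lem:cacc} applied to $u-(u)_B$ yields
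\[
\fint_{B_r(x_0)}H(x,|\na u|)\,dx\le c\fint_B\big[H(x,w)+H(x,|F|)\big]\,dx\le c\Lambda+c\fint_BH(x,|F|)\,dx ,
\]
which is \eqref{concl}. \qed

\end{document}
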